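\documentclass[11pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\cZ{\mathcal{Z}}
\def\T{\mathrm{T}}
\def\g{\mathbf{g}}
\def\B{\mathbf{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}

\title{Summing over 3-manifolds in all unitary TQFTs with a topological boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sum over all 3-manifolds of the partition function of a unitary Topological Quantum Field Theory (TQFT) with a topological boundary condition. For abelian TQFTs, Nicosanti and Putrov gave sufficient conditions on the weights for this sum to converge and, under further assumptions, to equal an ensemble average of 2d TQFTs. We remove the restriction to abelian theories. We construct a single measure, strictly positive on every compact oriented 3-manifold, for which the sum converges absolutely and is exactly an ensemble average, for every unitary TQFT and every topological boundary condition. The ensemble is unique and is given in closed form. We then show that arbitrary convergent weights on the manifolds without an $S^2\times S^1$ summand extend to a measure with a dual ensemble, even when different boundary components carry different boundary conditions. In the abelian model we find necessary and sufficient conditions for convergence and for the existence of the ensemble. We also show that its distribution over Lagrangian subgroups, previously only formal, can be made a probability distribution.
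\end{abstract}

\tableofcontents

\section{Introduction and summary}

A gravitational path integral is expected to include a sum over the topology of spacetime. If the boundary has several components, connected bulk manifolds correlate them, and the result cannot be the partition function of one boundary theory. It may still be an average over an ensemble of theories \cite{Coleman,GS,MM}. Whether it is depends on the weights in the sum. The amplitudes must be the moments of a positive distribution \cite{JMZ,DILY}, and that distribution must be supported on genuine theories, whose Hilbert spaces have integer dimensions. In topological models these requirements can be tested exactly. For a two-dimensional bulk this was done in \cite{MM,GM,BM}.

In three dimensions, Nicosanti and Putrov \cite{NP} considered
\begin{equation}
\sum_{M}\mu(M)\,Z_{\mathcal T}(M;B),
\label{intro-sum}
\end{equation}
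where $M$ runs over 3-manifolds with a given boundary, $\mathcal T$ is an abelian TQFT, and $B$ is a topological boundary condition. The measure $\mu$ is \emph{universal}: it depends on neither $\mathcal T$ nor $B$. They rewrote \eqref{intro-sum} as a sum over homology groups and gave sufficient conditions for its convergence. They also found a dual ensemble of 2d TQFTs, assuming that the connected part of the sum is a Dirichlet series in the genus with non-negative coefficients. Non-negativity was checked for untwisted Dijkgraaf--Witten theories with the Neumann boundary condition. The distribution proposed there to describe all boundary conditions at once was found to be generically neither positive nor normalizable.

A different prescription, which applies to non-abelian theories too, is due to Dymarsky and Shapere \cite{DS,DSmass}; see also \cite{Angelinos}. It replaces \eqref{intro-sum} by the infinite-genus limit of averages over the mapping class group, and so is not a sum with a summable weight on each manifold. Its dual is an ensemble labelled by Lagrangian algebras. The weights of that ensemble were computed by Barbar \cite{Barbar}, under the assumption that these algebras span the mapping class group invariants at large genus.

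In this paper we treat \eqref{intro-sum} as an ordinary absolutely convergent series, for all unitary TQFTs that have a topological boundary. No assumption on mapping class group invariants is needed. The results are the following.

\begin{enumerate}
\item There is one universal measure, strictly positive on every 3-manifold, such that for every $\mathcal T$ and $B$ the sum converges absolutely and equals an average over unitary 2d TQFTs (Proposition~\ref{prop:main}). This ensemble is unique and we write it down. It determines $\operatorname{Re}Z_{\mathcal T}(M;B)$ for every $M$.

\item Every convergent universal measure can be made to have a dual ensemble, for all $\mathcal T$, by increasing only the weights of manifolds with an $S^2\times S^1$ summand (Proposition~\ref{prop:mixed}). Here different components may carry different topological boundary conditions. In particular, the existence of an ensemble puts no constraint beyond convergence on the weights of hyperbolic manifolds.

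\item In the abelian model of \cite{NP}, we give the exact convergence criterion (Proposition~\ref{prop:conv}) and prove that the Dirichlet series assumption is necessary (Proposition~\ref{prop:dirichlet}). We show that any convergent measure can be modified, on homology groups of positive rank only, so that the formal distribution of \cite{NP} becomes a probability distribution for all abelian theories (Proposition~\ref{prop:abelian}).
\end{enumerate}

Two obstacles have to be overcome in the non-abelian case. The first is integrality. The boundary Hilbert space dimensions in \cite{NP} are multiples of the total quantum dimension $\D$, which in general is irrational. We use the fact that an $S^2\times S^1$ summand multiplies the partition function by $\D$. A sum over the number of such summands then produces an entire function of $\D$, and this function can be chosen to restore integrality for all theories at once. The second obstacle is positivity, since $Z_{\mathcal T}(M;B)$ has no definite sign and the weights must be non-negative. We accompany each $M$ by a family of manifolds whose total contribution only shifts the probabilities of finitely many 2d theories. Connected sums of handlebodies then keep these probabilities positive.

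The ensembles are of Poisson type, as in \cite{MM}. The completion argument behind Propositions~\ref{prop:mixed} and \ref{prop:abelian} adapts the idea of Boas \cite{Boas} that a sequence growing fast enough is a Stieltjes moment sequence.

Section~\ref{sec:tqft} collects the facts about TQFTs that we use. Section~\ref{sec:sum} defines the sum over topologies and proves the two criteria for the abelian model. Section~\ref{sec:main} constructs the universal measure and its ensemble. Section~\ref{sec:general} deals with prescribed weights and several boundary conditions. The technical part of that section is in the Appendix.

\section{Unitary TQFTs and their partition function}
\label{sec:tqft}

\subsection{Topological boundary conditions}

By a \emph{theory} we mean the TQFT of a unitary modular tensor category that has a topological boundary condition. These are the Turaev--Viro theories of unitary fusion categories, and they have no framing anomaly. Their simple topological boundary conditions $B$ correspond to Lagrangian algebras, which we take to be unitary \cite{FSV,KKOSS}. The total quantum dimension is denoted by $\D\geq 1$, so that $Z(S^3)=\D^{-1}$ and $Z(S^2\times S^1)=1$.

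Let $V_g$ be the handlebody bounded by the genus $g$ surface $\Sigma_g$. The boundary state $|B\rangle\in\mathcal H(\Sigma_g)$ is prepared by $V_g$ with its spine labelled by $B$, and is invariant under the mapping class group. We normalize the algebra so that a bubble on a $B$-line can be erased. An unknotted connected $B$-graph then evaluates to $\dim B=\D$.

Let $M$ be a connected compact oriented 3-manifold with $k$ numbered boundary components, and let $\B=(B_1,\dots,B_k)$. We write $Z(M;\B)$ for the pairing of the state of $M$ with $\langle B_1|\otimes\dots\otimes\langle B_k|$. We will need the following standard facts; see \cite{Turaev,KKOSS,Barbar}.

\begin{itemize}
\item[(Z1)] $Z(M;\B)$ depends only on the diffeomorphism class of $M$ with its numbering. The orientation reversal $M\mapsto\overline M$ conjugates it.

\item[(Z2)] $Z(M\#M')=\D\,Z(M)Z(M')$. In particular, an $S^2\times S^1$ summand multiplies $Z$ by $\D$.

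\item[(Z3)] $Z(V_g;B)=1$. Moreover, $Z$ is unchanged by adding a \emph{trivial handle}, that is, by boundary connected sum with a solid torus. Both statements follow by erasing bubbles.

\item[(Z4)] The overlap $G_g(B,B')\coloneqq\langle B|B'\rangle=Z(\Sigma_g\times[0,1];B,B')$ is the partition function on $\Sigma_g$ of a unitary 2d TQFT $\T_{B,B'}$, the reduction of the bulk theory on the interval. For equal boundary conditions,
\begin{equation}
G_g(B,B)=\sum_a d_a^{2-2g}\leq\sum_a d_a^2=\D,
\end{equation}
where $a$ runs over the simple lines on the boundary and $d_a\geq1$ are their dimensions.

\item[(Z5)] For each $y$ there are finitely many theories with $\D\leq y$, and each has finitely many boundary conditions.
\end{itemize}

For (Z5), note that $\sum_a d_a^2\leq y$ bounds the rank and the fusion coefficients of the category of boundary lines. A fusion ring has finitely many categorifications \cite{ENO}, each with at most one unitary structure \cite{Reutter}. Lagrangian algebras correspond to indecomposable module categories \cite{DMNO}, of which there are finitely many \cite{ENO}. We list the possible values of $\D$ as $1=\D_1<\D_2<\cdots$, so that $\D_n\to\infty$.

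\subsection{A bound on the partition function}

Every $M$ is the union of a handlebody $V_n$ and a compression body $C$. Here $C$ is obtained from $\partial M\times[0,1]$ by attaching 1-handles, or is a handlebody if $M$ is closed. Let $n(M)$ be the least such $n$, the Heegaard genus of $M$.

\begin{lemma}
\label{lem:bound}
If $M$ has $k$ boundary components, then $|Z(M;\B)|\leq\D^{n(M)+k-1}$.
\end{lemma}

\begin{proof}
Let $n=n(M)$, and let $h_1,\dots,h_k$ be the genera of the boundary components, with sum $h$. We have $Z(M;\B)=\langle V_n|C\rangle$, where the boundary conditions are included in $|C\rangle$. The double of $V_n$ is a connected sum of $n$ copies of $S^2\times S^1$, so $\langle V_n|V_n\rangle=\D^{n-1}$. The double of $C$ along $\Sigma_n$ is the connected sum of the products $\Sigma_{h_i}\times[0,1]$ and of $n-h$ copies of $S^2\times S^1$. By (Z2) and (Z4),
\begin{equation}
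\langle C|C\rangle=\D^{k+n-h-1}\prod_{i=1}^k G_{h_i}(B_i,B_i)\leq\D^{2k+n-1}.
\end{equation}
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Ensembles of 2d TQFTs}

A unitary 2d TQFT is specified by a finite multiset of numbers $\theta_i>0$, and has partition functions $\T(\Sigma_g)=\sum_i\theta_i^{1-g}$. These determine the multiset. The number $\T(\Sigma_1)$ is the dimension of the Hilbert space on the circle. As in \cite{NP}, the zero theory is allowed. Partition functions on connected surfaces add under direct sums and multiply under tensor products. For real $t>0$ and integer $n\geq1$ we will use the theories $\mathrm E_t$ and $\mathrm F_n$ given by
\begin{equation}
\mathrm E_t(\Sigma_g)=t^{g-1},\qquad \mathrm F_n=\mathrm E_n^{\oplus n},\qquad \mathrm F_n(\Sigma_g)=n^g.
\end{equation}

\begin{lemma}
\label{lem:poisson}
Let $\T_\xi$ be a countable collection of unitary 2d TQFTs, and let $b(\xi)\geq0$ be summable. Let $K_\xi$ be independent Poisson variables with means $b(\xi)$. Then $\T=\bigoplus_\xi\T_\xi^{\oplus K_\xi}$ is almost surely a finite sum. The joint cumulant of $\T(\Sigma_{g_1}),\dots,\T(\Sigma_{g_k})$ is
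\begin{equation}
\sum_\xi b(\xi)\prod_{i=1}^k\T_\xi(\Sigma_{g_i}),
\end{equation}
provided all these series converge. The same holds if each $\T_\xi$ is a finite family of theories, with direct sums taken member by member.
\end{lemma}

\begin{proof}
The integer $\sum_\xi K_\xi$ has finite mean, so it is almost surely finite. Every cumulant of $K_\xi$ equals $b(\xi)$, and cumulants of independent variables add. This proves the formula for finite collections. The general case follows by monotone convergence of the moments.
\end{proof}

We call this the \emph{Poisson ensemble} with intensities $b$.

\section{Summing over topologies}
\label{sec:sum}

\subsection{Measures and amplitudes}

For $\g=(g_1,\dots,g_k)$, let $\M(\g)$ be the set of diffeomorphism classes of connected compact oriented 3-manifolds with $k$ numbered boundary components of genera $g_1,\dots,g_k$. A \emph{measure} assigns a weight $\mu(M)\geq0$ to each such class, invariantly under renumbering and orientation reversal. Parametrizations of the boundary play no role, by (Z1), so $\mu(M)$ may be read as the total weight of all parametrizations of $M$.

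The measure is \emph{convergent} if the connected amplitudes
\begin{equation}
\cZ(\g;\B)=\sum_{M\in\M(\g)}\mu(M)\,Z(M;\B)
\end{equation}
converge absolutely for every theory and all $\g,\B$, including $k=0$. They are then real. By Lemma~\ref{lem:bound}, it is enough that $\sum_{M\in\M(\g)}\mu(M)\,y^{n(M)}<\infty$ for all $\g$ and $y$.

Disconnected manifolds are weighted multiplicatively, with the symmetry factor for identical closed components, as in \cite{BM,NP}. The closed components give an overall factor $e^\zeta$, where $\zeta$ is the connected amplitude with $k=0$. The full sum $\mathcal{ZG}$ is therefore
\begin{equation}
e^{-\zeta}\,\mathcal{ZG}(\g;\B)=\sum_{\pi}\prod_{I\in\pi}\cZ(\g_I;\B_I),
\label{full-sum}
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,k\}$. A \emph{dual ensemble} is a random family of unitary 2d TQFTs $\T_B$, one for each boundary condition under consideration, such that
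\begin{equation}
e^{-\zeta}\,\mathcal{ZG}(\g;\B)=\EE\Big[\prod_{i=1}^k\T_{B_i}(\Sigma_{g_i})\Big]
\qquad\text{for all }\g,\B.
\label{duality}
\end{equation}
By \eqref{full-sum}, this says that the connected amplitudes are the joint cumulants of the variables $\T_{B_i}(\Sigma_{g_i})$.

We write measures as formal sums of manifolds, and denote by $x$ the operation of connected sum with $S^2\times S^1$. If $\Phi$ is an entire function with non-negative Taylor coefficients, then $\Phi(x)\mu$ is again a measure. By (Z2), its connected amplitudes are those of $\mu$ multiplied by $\Phi(\D)$.

\subsection{Exact criteria in the abelian model}
\label{sec:abelian}

An abelian theory is given by a finite abelian group $D$ with a non-degenerate quadratic form $q$. Its boundary conditions are the Lagrangian subgroups $B\subset D$, of order $\D$ \cite{KS}. Write $M$ as the complement of handlebodies of total genus $g$ in a closed manifold $Y$, and impose $B$ on all components.

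The normalization of \cite{NP}, which we denote by $Z^{\rm ab}$, differs from ours by a factor $\D^{g_i-1}$ for each boundary component. This amounts to tensoring the boundary theory with $\mathrm E_\D$, and does not affect the existence of an ensemble. As shown in \cite{NP}, building on \cite{Deloup}, $Z^{\rm ab}$ depends only on the triple $\mathcal A=(A,\ell,f)$. Here $A=H_1(Y)$, $\ell$ is the linking form on $\Tor A$, and $f\in A^g$ lists the classes of the cores of the handles. With $Q=A/\langle f_1,\dots,f_g\rangle$, the result of \cite[Section 3.1]{NP} reads
\begin{equation}
Z^{\rm ab}(\mathcal A;B)=\D^{g-1}\sum_{\alpha\in\Hom(Q,B^*)}\omega_B(\alpha),
\qquad|\omega_B(\alpha)|=1.
\label{abelian-Z}
\end{equation}
For an untwisted Dijkgraaf--Witten theory with the Neumann boundary condition, all the phases $\omega_B$ equal $1$.

In this model, a measure is a weight on isomorphism classes of triples, which we take to be invariant under $\ell\mapsto-\ell$. The connected amplitude of any boundary of total genus $g$ is
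\begin{equation}
\cZ_{g;B}=\sum_{\mathcal A}\mu(\mathcal A)\,Z^{\rm ab}(\mathcal A;B).
\label{abelian-sum}
\end{equation}

\begin{proposition}[Convergence]
\label{prop:conv}
Fix $g$ and put $r_p(\mathcal A)=\dim_{\mathbb F_p}(Q\otimes\mathbb F_p)$. The series \eqref{abelian-sum} converges absolutely for all abelian theories and all $B$ if and only if
\begin{equation}
\sum_{\mathcal A}\mu(\mathcal A)\,y^{r_p(\mathcal A)}<\infty
\qquad\text{for all primes }p\text{ and all }y\geq1.
\end{equation}
\end{proposition}

\begin{proof}
For the untwisted theory with gauge group $(\Z/p\Z)^j$, the sum in \eqref{abelian-Z} equals $p^{jr_p}$. This gives necessity. Conversely, the trivial theory only requires $\mu$ to be summable. If $\D>1$ has $j$ prime divisors, the sum in \eqref{abelian-Z} is bounded in absolute value by
\begin{equation}
|\Hom(Q,B^*)|\leq\prod_{p\mid\D}\D^{r_p}\leq\sum_{p\mid\D}\D^{jr_p}.
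\end{equation}
This gives sufficiency.
\end{proof}

The sufficient condition of \cite{NP} requires decay faster than every power of $|\Tor A|$. This is not needed: for instance, any summable weights on cyclic groups are allowed. The Dirichlet series assumption, on the other hand, cannot be weakened.

\begin{proposition}[Existence of the ensemble]
\label{prop:dirichlet}
Suppose that the connected amplitudes for a fixed boundary condition are real numbers $\cZ_g$ depending only on the total genus. A dual ensemble exists if and only if
\begin{equation}
\cZ_g=\sum_{n\geq1}b_n\,n^g\quad\text{for all }g\geq0,\qquad\text{with }b_n\geq0.
\label{dirichlet}
\end{equation}
\end{proposition}

\begin{proof}
Sufficiency is the result of \cite{NP}. It also follows from Lemma~\ref{lem:poisson}, applied to the theories $\mathrm F_n$.

For necessity, let $X_g=\T(\Sigma_g)$. All cumulants of $X_0\geq0$ equal $\cZ_0$. Poisson laws are determined by their moments, so $X_0$ is Poisson with mean $\cZ_0$. Let $P=X_{g_1}\cdots X_{g_k}$ with $k\geq1$. By the Cauchy--Schwarz inequality, $\EE[Pe^{tX_0}]$ is entire in $t$. Expand its Taylor coefficients in cumulants. Each factor $X_0$ either lies in a block made only of such factors, or joins a block of a partition $\pi$ of $\{1,\dots,k\}$ without changing its value. Hence
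\begin{equation}
\EE[Pe^{tX_0}]=e^{\cZ_0(e^t-1)}\sum_\pi e^{t|\pi|}\prod_{I\in\pi}\cZ_{\sum_{i\in I}g_i}.
\end{equation}
Both sides are power series in $e^t$. Their linear terms give
\begin{equation}
\EE[P\,\mathbf 1_{X_0=1}]=e^{-\cZ_0}\cZ_{g_1+\dots+g_k}.
\label{linear-term}
\end{equation}
It follows that $\EE[(X_g-X_1^g)^2\,\mathbf 1_{X_0=1}]=0$ for every $g\geq1$. Thus $X_g=X_1^g$ almost surely on the event $X_0=1$. On that event the theory is non-zero, so $X_1$ is a positive integer. Now \eqref{linear-term} with $k=1$ gives \eqref{dirichlet}, with $b_n=e^{\cZ_0}\Pr(X_0=1,\,X_1=n)$.
\end{proof}

Two examples show the obstacles mentioned in the introduction. First, give weight $1$ to each $f\in A^g$ for $A=\Z/2\Z$, and weight zero to all other groups. This satisfies the convergence and integrality conditions of \cite[Section 3.1]{NP}. For the doubled semion theory $Z(\mathbb{RP}^3)=0$, so the non-trivial $\alpha$ has $\omega_B(\alpha)=-1$, and $\cZ_g=(4^g-2^g)/2$. Since $\cZ_0=0$ and $\cZ_1\neq0$, there is no ensemble.

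Second, in an arbitrary theory, keep only the connected sums of handlebodies, with weight $\nu^g$ for total genus $g$ and some $\nu>0$. In the normalization of \cite{NP} this gives $\cZ_g=\D^{-1}(\nu\D)^g$. An ensemble exists exactly when $\nu\D$ is an integer. No $\nu$ works for both the trivial theory and the doubled Fibonacci theory, which has $\D=(5+\sqrt5)/2$.

\section{Distribution of 2d TQFTs for general unitary 3d TQFTs}
\label{sec:main}

We now construct a measure that works for all theories. In this section the same $B$ is imposed on all boundary components, and we omit it from the notation.

\subsection{Integer dimensions}

\begin{lemma}
\label{lem:entire}
There is an entire function $\Phi$ with non-negative Taylor coefficients and $\Phi(0)>0$, such that
\begin{equation}
N\coloneqq\D\,\Phi(\D)
\end{equation}
is a positive integer for every theory.
\end{lemma}

\begin{proof}
Let $W$ be a Weierstrass product with real Taylor coefficients and simple zeros at the points $\D_n$. The entire functions
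\begin{equation}
\varphi_n(z)=\Big(\frac{z}{\D_n}\Big)^{k_n}\frac{W(z)}{W'(\D_n)(z-\D_n)}
\end{equation}
satisfy $\varphi_n(\D_m)=\delta_{nm}$. Let $\varphi_n^\sharp$ be obtained from $\varphi_n$ by replacing each Taylor coefficient by its absolute value. Choose the integers $k_n\geq1$ so large that $\varphi_n^\sharp(\D_n/2)\leq2^{-n}$. Since $\D_n\to\infty$, the series $\Phi_0=1+\sum_n\varphi_n^\sharp$ defines an entire function.

As $\D_n\geq1$, there is $\delta_n\in[0,1)$ for which $\D_n(\Phi_0(\D_n)+\delta_n)$ is an integer. Put
\begin{equation}
\Phi=1+\sum_n\big(\varphi_n^\sharp+\delta_n\varphi_n\big).
\end{equation}
Each bracket has non-negative Taylor coefficients, and $\Phi(\D_n)=\Phi_0(\D_n)+\delta_n$.
\end{proof}

We fix $\Phi$ once and for all.

\subsection{Theories that agree in low genus}

For $h\geq0$ define two unitary 2d TQFTs:
\begin{equation}
\mathrm P_h^{\pm}=\bigoplus_{\substack{0\leq j\leq h\\(-1)^{h-j}=\pm1}}\mathrm F_{j+1}^{\oplus\binom hj}.
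\end{equation}
The difference of their partition functions is
\begin{equation}
\mathrm P_h^+(\Sigma_g)-\mathrm P_h^-(\Sigma_g)=\sum_{j=0}^h(-1)^{h-j}\binom hj(j+1)^g.
\label{difference}
\end{equation}
This is the $h$-th finite difference of $t^g$ at $t=1$. It vanishes for $g<h$ and is positive for $g\geq h$.

Let $\mathcal R$ contain one representative of each connected compact oriented 3-manifold with non-empty boundary, up to diffeomorphism, renumbering and orientation reversal. Assign pairwise distinct numbers $\tau(M)\in(1,2)$ to the elements of $\mathcal R$. If $M\in\mathcal R$ has boundary genera $h_1,\dots,h_k$, and $\sigma\in\{\pm\}^k$, set
\begin{equation}
\T_{M,\sigma}=\mathrm E_{\tau(M)}\oplus\bigoplus_{i=1}^k\mathrm P_{h_i}^{\sigma_i},
\qquad\sgn\sigma=\prod_i\sigma_i.
\end{equation}
For $\g=(g_1,\dots,g_m)$ define
\begin{equation}
\psi_M(\g)=\sum_\sigma\prod_{a=1}^m\T_{M,\sigma}(\Sigma_{g_a}),
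\qquad
\phi_M(\g)=\sum_\sigma\sgn\sigma\prod_{a=1}^m\T_{M,\sigma}(\Sigma_{g_a}).
\label{psi-phi}
\end{equation}
An injection $\iota:\{1,\dots,k\}\to\{1,\dots,m\}$ will be called \emph{allowed} if $g_{\iota(i)}\geq h_i$ for all $i$.

\begin{lemma}
\label{lem:positive}
We have $0\leq\phi_M(\g)\leq\psi_M(\g)$. Moreover, $\phi_M(\g)>0$ if and only if there is an allowed injection.
\end{lemma}

\begin{proof}
Expand each factor of $\phi_M$ into its $k+1$ summands, and then sum over $\sigma$. This gives
\begin{equation}
\phi_M(\g)=\sum_{I_0,\dots,I_k}\ \prod_{a\in I_0}\tau(M)^{g_a-1}
\prod_{i=1}^k\Big(\prod_{a\in I_i}\mathrm P_{h_i}^+(\Sigma_{g_a})-\prod_{a\in I_i}\mathrm P_{h_i}^-(\Sigma_{g_a})\Big).
\end{equation}
The sum is over decompositions of $\{1,\dots,m\}$ into disjoint, possibly empty, sets. Use \eqref{difference} and the fact that $\mathrm P_h^+(\Sigma_g)>0$. The $i$-th bracket is non-negative, and it is positive exactly when $I_i$ contains an index $a$ with $g_a\geq h_i$. A decomposition with all brackets positive exists exactly when an allowed injection does. The upper bound is clear from \eqref{psi-phi}.
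\end{proof}

\subsection{The measure and its dual ensemble}

Given an allowed injection $\iota$, form a manifold $M_\iota\in\M(\g)$ as follows. Add $g_{\iota(i)}-h_i$ trivial handles to the $i$-th boundary component of $M$, and give that component the number $\iota(i)$. Then take the connected sum with $V_{g_a}$ for each $a$ outside the image of $\iota$. Let $M_\g$ be the average of $\frac12(M_\iota+\overline{M_\iota})$ over the allowed injections, and put $M_\g=0$ if there are none. Let also $V_\g=V_{g_1}\#\cdots\#V_{g_m}$. By (Z2) and (Z3),
\begin{equation}
Z(M_\iota)=\D^{m-k}Z(M),\qquad Z(V_\g)=\D^{m-1}.
\label{companions}
\end{equation}

Let $c(M)$ be the least number of tetrahedra in a simplicial triangulation of $M$, and put
\begin{equation}
\epsilon(M)=\exp\big(-3^{c(M)}\big).
\end{equation}
We give each closed manifold the weight $\epsilon(M)$. On $\M(\g)$, for $\g$ of length $m\geq1$, we define the measure by
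\begin{equation}
\mu\big|_{\M(\g)}=\Phi(x)^m\sum_{M\in\mathcal R}\epsilon(M)\Big(\psi_M(\g)\,x^{n(M)}V_\g+\phi_M(\g)\,M_\g\Big).
\label{measure}
\end{equation}
Nothing in this definition depends on the theory or on the boundary condition.

\begin{proposition}[The universal ensemble]
\label{prop:main}
The measure \eqref{measure} is convergent, and gives strictly positive weight to every connected compact oriented 3-manifold. For every theory and every topological boundary condition, the following hold.
\begin{enumerate}
\item[(a)] The sum over topologies is dual to the Poisson ensemble of the theories $\T_{M,\sigma}^{\oplus N}$, with intensities
\begin{equation}
b(M,\sigma)=\epsilon(M)\Big(\D^{n(M)-1}+\sgn\sigma\;\D^{-k}\operatorname{Re}Z(M)\Big)\geq0.
\label{intensities}
\end{equation}
Here $k$ is the number of boundary components of $M$.
\item[(b)] There is no other dual ensemble.
\item[(c)] The ensemble determines $\D$, and $\operatorname{Re}Z(M)$ for every 3-manifold $M$.
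\end{enumerate}
\end{proposition}

\begin{proof}
The weights are non-negative by Lemmas~\ref{lem:entire} and \ref{lem:positive}. They are invariant under renumbering and orientation reversal by construction. Any element of $\M(\g)$ is $M_\iota$ or $\overline{M_\iota}$ for its representative $M\in\mathcal R$ and a bijection $\iota$. Its weight is positive because $\phi_M(\g)>0$ and $\Phi(0)>0$.

We next collect some estimates. Let $c=c(M)$. A triangulated surface of genus $h$ has at least $4(h+1)$ triangles, so $k\leq\sum_i(h_i+1)\leq c$. The dual graph of the triangulation has $c$ vertices and at most $2c$ edges. Its neighbourhood is a handlebody whose complement is a compression body, so $n(M)\leq c+1$. At most $(4c)^{4c}$ unoriented manifolds have a given value of $c$. Finally, $\mathrm P_h^\pm(\Sigma_g)\leq2^h(h+1)^g$, and hence
\begin{equation}
\T_{M,\sigma}(\Sigma_g)\leq2^g+2^cc^g.
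\end{equation}
It follows that, for all $g$ and all $t\geq0$,
\begin{multline}
\sum_{M,\sigma}\epsilon(M)\,\D^{n(M)-1}\exp\big(t\,\T_{M,\sigma}(\Sigma_g)\big)\\
\leq\sum_{c\geq1}(4c)^{4c}(2\D)^c\exp\big(t(2^g+2^cc^g)-3^c\big)<\infty.
\label{exp-moments}
\end{multline}
The same counting and Lemma~\ref{lem:bound} show that the sum over closed manifolds converges.

For the other amplitudes, Lemma~\ref{lem:bound} gives $|Z(M_\iota)|\leq\D^{n(M)+m-1}$, whatever the boundary conditions are. Using $\phi_M\leq\psi_M$, the sum of absolute values over $\M(\g)$ is at most
\begin{equation}
2N^m\sum_{M\in\mathcal R}\epsilon(M)\,\D^{n(M)-1}\psi_M(\g).
\end{equation}
This is finite by \eqref{exp-moments} and H\"older's inequality, so the measure is convergent.

(a) Lemma~\ref{lem:bound} gives $0\leq b(M,\sigma)\leq2\epsilon(M)\D^{n(M)-1}$. In particular, the intensities are summable. By \eqref{companions}, and because $\phi_M(\g)=0$ whenever $M_\g=0$,
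\begin{align}
\cZ(\g)&=\Phi(\D)^m\sum_{M\in\mathcal R}\epsilon(M)\Big(\psi_M(\g)\,\D^{n(M)+m-1}+\phi_M(\g)\,\D^{m-k}\operatorname{Re}Z(M)\Big)\notag\\
&=\sum_{M,\sigma}b(M,\sigma)\prod_{a=1}^m N\,\T_{M,\sigma}(\Sigma_{g_a}).
\end{align}
Since $N$ is an integer, $N\,\T_{M,\sigma}(\Sigma_g)$ is the partition function of the theory $\T_{M,\sigma}^{\oplus N}$. The claim follows from Lemma~\ref{lem:poisson}.

(b) In this ensemble,
\begin{equation}
\log\EE\big[e^{t\T(\Sigma_g)}\big]=\sum_{M,\sigma}b(M,\sigma)\big(e^{tN\T_{M,\sigma}(\Sigma_g)}-1\big),
\end{equation}
which is finite for every $t$ by \eqref{exp-moments}. Each vector $(\T(\Sigma_0),\dots,\T(\Sigma_g))$ therefore has an everywhere finite moment generating function, and its law is determined by its moments. The partition functions determine the theory, so the ensemble is unique.

(c) Let $K_{M,\sigma}$ be the Poisson multiplicities. The random theory contains exactly $N\sum_\sigma K_{M,\sigma}$ summands $\mathrm E_{\tau(M)}$. Let $\T_{M,+}$ be the theory with all signs positive. By \eqref{difference}, its partition function in large genus exceeds that of every other $\T_{M,\sigma}$. Therefore
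\begin{equation}
\Pr\big(\T\cong\T_{M,+}^{\oplus N}\big)=b(M,+)\,\Pr(\T=0).
\label{readout}
\end{equation}
For the ball $V_0$ we have $b(V_0,+)=2\epsilon(V_0)/\D>0$. Thus $N$ is the least positive number of summands $\mathrm E_{\tau(V_0)}$ that occurs with positive probability. Equation \eqref{readout} then gives $\D$, and together with \eqref{intensities} it gives $\operatorname{Re}Z(M)$ for all $M\in\mathcal R$. For closed $M$, use $Z(M\#V_0)=\D Z(M)$.
\end{proof}

\section{Generalizations}
\label{sec:general}

We now start from prescribed weights, and allow the boundary condition to vary from one component to another. The price is that the ensemble is no longer explicit, and we do not claim that it is unique.

\subsection{Completing a given measure}
\label{sec:completion}

The following statement will be used twice, so we give it in abstract form. Fix a class of theories that contains the trivial one. For each integer $w\geq1$, let $\M_w$ be a countable set of bulk configurations on which $x$ acts. Suppose that for each theory in the class we are given:
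\begin{itemize}
\item finite-dimensional real vector spaces $E_w$, such that the finitely many connected amplitudes of a convergent measure $\mu$ on $\M_w$ form a vector $\cZ_w(\mu)\in E_w$, with $\cZ_w(x\mu)=\D\,\cZ_w(\mu)$;
\item a set $X$, maps $e_w:X\to E_w$, and maps $s_\lambda:X\to X$ for $\lambda=1,2,\dots$, with $e_w\circ s_\lambda=\lambda^we_w$.
\end{itemize}
Let $K_w\subset E_w$ be the convex cone generated by $e_w(X)$.

\begin{proposition}[Completion]
\label{prop:completion}
Assume that for every $w$ and every finite set of theories in the class, there is a finitely supported measure $u$ on $\M_w$ such that $\cZ_w(u)$ is in the interior of $K_w$ for each of these theories. Then every convergent measure $\mu_0$ has a convergent completion $\mu=\mu_0+x\mu'$, with $\mu'$ a measure, that has the following property. For each theory in the class there are summable weights $b(\xi)\geq0$ on a countable subset of $X$ such that
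\begin{equation}
\cZ_w(\mu)=\sum_\xi b(\xi)\,e_w(\xi)\qquad\text{for all }w\geq1,
\end{equation}
and all these series converge absolutely.
\end{proposition}

The proof is in Appendix~\ref{app:proof}.

\subsection{Several boundary conditions at once}

\begin{proposition}
\label{prop:mixed}
Let $\mu_0$ be any convergent measure. There is a convergent measure $\mu\geq\mu_0$ that agrees with $\mu_0$ on all manifolds without an $S^2\times S^1$ summand, and has the following property. For every theory there is a random family of unitary 2d TQFTs $(\T_B)$, indexed by all its topological boundary conditions, such that \eqref{duality} holds for all $\g$ and all $\B$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:completion} to the class of all theories. Closed manifolds keep their weights. Let $\M_w$ be the union of the sets $\M(\g)$ with $\sum_i(g_i+1)=w$.

\emph{Step 1: the data.} Fix a theory, and let $\mathcal B$ be its finite set of boundary conditions. Let $U_g\subset\R^{\mathcal B}$ be the image of the real Gram matrix $G_g$. Any vector in the kernel of $G_g$ gives a linear relation among the states $|B\rangle$. Hence the tensor $(\cZ(\g;\B))_\B$ lies in $U_{g_1}\otimes\dots\otimes U_{g_k}$. By (Z3), the vector $\mathbf 1=(1,\dots,1)$ lies in $U_g$.

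Let $U=U_0\oplus\dots\oplus U_{w-1}$, and give the coordinates $z_g^B$ on $U_g$ the weight $g+1$. Let $E_w$ be the dual of the space of polynomials of weight $w$ on $U$. The amplitudes are invariant under renumbering, so they define an element $\cZ_w(\mu)\in E_w$ by
\begin{equation}
z_{g_1}^{B_1}\cdots z_{g_k}^{B_k}\longmapsto\cZ(\g;\B).
\end{equation}
For $z\in U$, let $\ev_z\in E_w$ be evaluation at $z$.

Let $X$ be the set of families $\mathbf T=(\T_B)_{B\in\mathcal B}$ for which $z_g(\mathbf T)\coloneqq(\T_B(\Sigma_g))_B$ lies in $U_g$ for every $g\geq0$. This set is closed under direct sums, and under tensoring all members with a common 2d theory. With $z(\mathbf T)=(z_g(\mathbf T))_{g<w}$, put
\begin{equation}
e_w(\mathbf T)=\ev_{z(\mathbf T)},\qquad s_\lambda\mathbf T=(\mathbf T\otimes\mathrm F_\lambda)^{\oplus\lambda}.
\end{equation}
The map $s_\lambda$ multiplies $z_g$ by $\lambda^{g+1}$, so $e_w\circ s_\lambda=\lambda^we_w$.

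Let $C\subset U$ be the closed convex cone generated by the vectors $z(\mathbf T)$. We claim that
\begin{equation}
z\in C\quad\Longrightarrow\quad\ev_z\in\overline{K_w}.
\label{cone-claim}
\end{equation}
By continuity we may take $z=\sum_ja_jz(\mathbf T_j)$, with positive rational $a_j$ of common denominator $\lambda$. The family $\mathbf T=\bigoplus_j(\mathbf T_j\otimes\mathrm F_\lambda)^{\oplus\lambda a_j}$ then has $z_g(\mathbf T)=\lambda^{g+1}z_g$, so $e_w(\mathbf T)=\lambda^w\ev_z$.

\emph{Step 2: an interior point of $C$.} Let $S\subset\R^w$ be the closed convex cone generated by the vectors $(t^g)_{g<w}$ with $t>0$. The vector $(g!)_{g<w}$ is in its interior. Indeed, $g!=\int_0^\infty t^ge^{-t}dt$, and a non-zero polynomial that is non-negative on $(0,\infty)$ has a positive integral against $e^{-t}$. Tensoring with the theories $\mathrm E_t$ shows that
\begin{equation}
(s_g\,z_g(\mathbf T))_{g<w}\in C\qquad\text{for all }s\in S,\ \mathbf T\in X.
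\label{tensoring}
\end{equation}
We show that $z^\circ=(g!\,\mathbf 1)_{g<w}$ is in the interior of $C$.

The constant families belong to $X$. For $L\in\mathcal B$, consider the two families
\begin{equation}
\mathbf T^L=(\T_{B,L})_B,\qquad\check{\mathbf T}^L=\Big(\bigoplus_{B'\neq B}\T_{B',L}\Big)_B.
\end{equation}
The first belongs to $X$, because $z_g(\mathbf T^L)$ is a column of $G_g$. Their direct sum is constant, say $z_g(\mathbf T^L)+z_g(\check{\mathbf T}^L)=a_g\mathbf 1$. Hence the second belongs to $X$ too.

For $s\in S$ put $v=(s_gz_g(\mathbf T^L))_{g<w}$. By \eqref{tensoring}, $z^\circ+\delta v\in C$ for $\delta>0$. In the opposite direction,
\begin{equation}
(z^\circ-\delta v)_g=(g!-\delta s_ga_g)\,\mathbf 1+\delta s_g\,z_g(\check{\mathbf T}^L).
\end{equation}
For small $\delta$ the vector $(g!-\delta s_ga_g)_g$ is in $S$, so $z^\circ-\delta v\in C$ as well. As $s$ and $L$ vary, the vectors $v$ span $U$. Thus $z^\circ$ is an interior point.

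\emph{Step 3: the measure $u$.} For each $\g$ of weight $w$, consider all ways of pairing off some of the boundary components, where paired components must have equal genus. Take the connected sum of a product $\Sigma_g\times[0,1]$ for each pair and a handlebody $V_g$ for each unpaired component. Weight it by the product of $R\,g!$ over the unpaired components, where $R>0$ is a parameter. This defines a finitely supported measure $u$. By (Z2)--(Z4) and Wick's theorem,
\begin{equation}
\cZ_w(u)=\D^{-1}\,\EE\big[\ev_{\D Rz^\circ+\eta}\big].
\label{wick}
\end{equation}
Here the components $\eta_g\in U_g$ are independent centred Gaussian vectors with covariance $\D G_g$, which is non-degenerate on $U_g$.

Choose coordinates in which $\eta$ is standard, and replace each coordinate by the Gauss--Hermite rule with $w+1$ nodes. Polynomials of weight $w$ have degree at most $w$, so this does not change \eqref{wick}. It expresses $\cZ_w(u)$ as a combination, with strictly positive coefficients, of evaluations at the points $\D Rz^\circ+\eta^{(j)}$ of a finite grid. No non-zero polynomial of degree at most $w$ vanishes on this grid, so these evaluations span $E_w$.

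By Step 2, the whole grid lies in $C$ once $R$ is large. By \eqref{cone-claim}, $\cZ_w(u)$ is then in the interior of $\overline{K_w}$, which equals the interior of the convex set $K_w$. One value of $R$ works for any finite set of theories.

Proposition~\ref{prop:completion} now gives $\mu$, and for each theory summable intensities $b$ with
\begin{equation}
\cZ(\g;\B)=\sum_{\mathbf T\in X}b(\mathbf T)\prod_i\T_{B_i}(\Sigma_{g_i}).
\end{equation}
Lemma~\ref{lem:poisson} completes the proof.
\end{proof}

\subsection{A probability distribution over Lagrangian subgroups}

We return to the abelian model of Section~\ref{sec:abelian}. In \cite[Section 5.1]{NP} it was proposed that all boundary conditions are described by
\begin{equation}
\T_B=\bigoplus_L\mathrm F_{|L\cap B|}\otimes\widehat\T_L,
\label{hat}
\end{equation}
where $L$ runs over Lagrangian subgroups and the random theories $\widehat\T_L$ are independent. Their distribution was found to be generically only formal. We show that this can always be repaired without changing the weights of rational homology spheres.

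\begin{proposition}
\label{prop:abelian}
Let $\mu_0$ be a measure on triples $(A,\ell,f)$ that satisfies the criterion of Proposition~\ref{prop:conv} for every $g$. There is another such measure $\mu\geq\mu_0$, equal to $\mu_0$ whenever $A$ is finite, with the following property. For every abelian theory there are numbers $b_{L,n}\geq0$ such that
\begin{equation}
\cZ_{g;B}=\sum_L|L\cap B|^g\sum_{n\geq1}b_{L,n}\,n^g\qquad\text{for all }g\geq0\text{ and all }B.
\label{abelian-result}
\end{equation}
Consequently, the sum over topologies is dual to \eqref{hat}, where the $\widehat\T_L$ are independent Poisson ensembles of the theories $\mathrm F_n$ with intensities $b_{L,n}$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:completion} to the class of abelian theories. Let $\M_w$ be the set of triples with $g=w-1$. The operation $x$ adds a summand $\Z$ to $A$. The matrix $|L\cap B|^g$ is proportional to the Gram matrix of the boundary states. As before, the amplitudes $(\cZ_{g;B})_B$ therefore lie in its image, which we take as $E_w$. Let $X$ be the set of pairs $(L,n)$ with $n\geq1$, and put
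\begin{equation}
e_w(L,n)=n^{g+1}\big(|L\cap B|^g\big)_B,\qquad s_\lambda(L,n)=(L,\lambda n).
\end{equation}
The vector $(\sum_L|L\cap B|^g)_B$ is in the interior of $K_w$. It is enough to approximate a positive multiple of it by the amplitudes of a finitely supported measure.

Take a framed link in $S^3$ with $m+g$ components and linking matrix $\Lambda$. Perform surgery on the first $m$ components, and let the others define $f$. The surgery formula \cite{Deloup,NP} gives
\begin{equation}
Z^{\rm ab}=\D^{-m-1}\sum_{v\in D^m\times B^g}\exp\Big[-2\pi i\Big(\sum_j\Lambda_{jj}\,q(v_j)+\sum_{j<l}\Lambda_{jl}\,b_q(v_j,v_l)\Big)\Big],
\end{equation}
where $b_q(v,v')=q(v+v')-q(v)-q(v')$. Given finitely many theories, choose a positive integer $R$ with $Rq=0$ for all of them. Average over all symmetric matrices $\Lambda$ with entries in $\{0,\dots,R-1\}$, and over the two orientations. The average of $Z^{\rm ab}$ is $\D^{-m-1}$ times the number of tuples $v$ that generate a subgroup on which $q$ vanishes.

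Such a subgroup is either Lagrangian or has order at most $\D/2$. Subgroups of the second kind account for $O((\D/2)^m)$ tuples. A Lagrangian subgroup $L$ is generated by $\D^m|L\cap B|^g(1+O(2^{-m}))$ tuples. Hence, as $m\to\infty$, the average tends to
\begin{equation}
\D^{-1}\sum_L|L\cap B|^g.
\end{equation}
This limit is the equal-weight ensemble of \cite{DS,DSmass}. For a large finite $m$ we obtain the required measure $u$.

Proposition~\ref{prop:completion} gives \eqref{abelian-result}, with $b_{L,n}=n\,b(L,n)$. These intensities are summable by the case $g=0$. By Lemma~\ref{lem:poisson}, the joint cumulants of \eqref{hat} are
\begin{equation}
\sum_{L,n}b_{L,n}\prod_i\big(n\,|L\cap B_i|\big)^{g_i}.
\end{equation}
For equal $B_i$ this is $\cZ_{g;B}$. In general it is the pairing of the boundary states with the connected state $\sum_L\big(\sum_nb_{L,n}n^g\big)\bigotimes_i|L\rangle$, which is how mixed amplitudes are defined in \cite[Section 5.1]{NP}.
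\end{proof}

\subsection{Some remarks on the results}

The measures in this paper are constructed to have a dual ensemble. They are not derived from a local action, and Proposition~\ref{prop:mixed} shows that the existence of an ensemble is far from selecting one of them. In the non-abelian case we have treated topological boundary conditions only. Our arguments do not give the automorphism-weighted ensemble of \cite{DS,Barbar}, and do not cover conformal boundary conditions. We also do not know whether the uniqueness in Proposition~\ref{prop:main} can be achieved together with the mixed boundary conditions of Proposition~\ref{prop:mixed}.

\appendix

\section{Proof of Proposition~\ref{prop:completion}}
\label{app:proof}

The first step moves the amplitudes of a fixed weight deep inside the cone, for all theories at once.

\begin{lemma}
\label{lem:dominate}
Fix $w$, and for each theory in the class a compact set $\Omega\subset E_w$. There is a measure $\mu'$ on $\M_w$ such that $x\mu'$ is convergent and $\cZ_w(x\mu')+\Omega\subset K_w$ for every theory in the class.
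\end{lemma}

\begin{proof}
By (Z5) and the hypothesis, there is a finitely supported $u_n$ whose amplitude is interior to $K_w$ for all theories with $\D\leq\D_n$. We take
\begin{equation}
x\mu'=\sum_{n\geq1}C_n\Big(\frac{x}{\D_n}\Big)^{k_n}u_n,
\label{levels}
\end{equation}
and choose the constants $C_n>0$ and $k_n\geq1$ inductively.

For theories with $\D=\D_n$, the $n$-th term has amplitude $C_n\cZ_w(u_n)$, whatever $k_n$ is. Choose $C_n$ so large that, for these finitely many theories, the amplitude of the first $n$ terms plus $\Omega$ lies in the interior of $K_w$. Then choose $k_n$ so large that, for all theories with $\D<\D_n$, the $n$-th term contributes at most $2^{-n}$ to each sum of absolute values.

The series \eqref{levels} then converges absolutely for every theory. The trivial theory shows in particular that all weights are finite. For a theory with $\D=\D_n$, each term after the $n$-th has its amplitude in $K_w$, so their sum lies in $\overline{K_w}$. Adding an element of $\overline{K_w}$ to an interior point of the cone gives an interior point.
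\end{proof}

For each theory fix norms on the spaces $E_w$, and add $E_0=\R$ with $e_0=1$. For weights $b$ on $X$, write $m_v(b)=\sum_\xi b(\xi)e_v(\xi)$.

We define $\mu$ on $\M_w$ by induction on $w\geq1$. At the same time we define, for each theory, a set $\mathcal S_w$ that is the convex hull of finitely many finitely supported non-negative weights on $X$. Given the sets $\mathcal S_v$ for $v<w$, put
\begin{equation}
r_w=1+\sum_{1\leq v<w}\ \max_{b\in\mathcal S_v}\|m_w(b)\|.
\end{equation}
We require two properties:
\begin{itemize}
\item[(i)] $m_w(\mathcal S_w)$ contains the closed ball of radius $r_w$ around $\cZ_w(\mu)$;
\item[(ii)] $\sum_\xi b(\xi)\|e_v(\xi)\|\leq2^{-w}$ for all $b\in\mathcal S_w$ and all $0\leq v<w$.
\end{itemize}

To arrange this, let $\Omega$ be a convex polytope containing the ball of radius $r_w$ around $\cZ_w(\mu_0)$. Apply Lemma~\ref{lem:dominate}, and put $\mu=\mu_0+x\mu'$ on $\M_w$. Each vertex of $\cZ_w(x\mu')+\Omega$ lies in $K_w$, and so equals $m_w(b)$ for some finitely supported $b\geq0$. The convex hull of these $b$ satisfies (i). Now push them forward by $s_\lambda$ and multiply them by $\lambda^{-w}$. This leaves $m_w$ unchanged, and multiplies the sums in (ii) by $\lambda^{v-w}$. For large $\lambda$, which may depend on the theory, (ii) holds as well. This defines $\mathcal S_w$ and completes the construction of $\mu$.

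Now fix a theory. For any choice of $b_w\in\mathcal S_w$, let $b=\sum_wb_w$. By (ii), $b$ is summable and every $m_v(b)$ converges absolutely. By (ii) and the definition of $r_v$,
\begin{equation}
\|m_v(b)-m_v(b_v)\|\leq r_v\qquad\text{for all }v\geq1.
\label{error}
\end{equation}
The convergence is uniform in the choice of the $b_w$. Hence the affine map
\begin{equation}
\prod_{w\geq1}\mathcal S_w\longrightarrow\prod_{v\geq1}E_v,\qquad(b_w)_w\longmapsto(m_v(b))_v,
\end{equation}
is continuous in the product topologies, and its image is compact and convex.

Suppose that the image does not contain $(\cZ_v(\mu))_v$. By the Hahn--Banach theorem, there are finitely many linear forms $p_v\in E_v^*$, $1\leq v\leq n$, such that
\begin{equation}
\sum_{v=1}^np_v\big(m_v(b)\big)<\sum_{v=1}^np_v\big(\cZ_v(\mu)\big)
\label{separation}
\end{equation}
for every choice of the $b_w$. By (i), we can choose $b_v$ for $v\leq n$ so that
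\begin{equation}
p_v\big(m_v(b_v)\big)=p_v\big(\cZ_v(\mu)\big)+r_v\|p_v\|.
\end{equation}
Then \eqref{error} gives $p_v(m_v(b))\geq p_v(\cZ_v(\mu))$ for each $v\leq n$, which contradicts \eqref{separation}. Hence some choice of the $b_w$ has $m_v(b)=\cZ_v(\mu)$ for all $v\geq1$. This proves Proposition~\ref{prop:completion}.

\end{document}
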